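\documentclass[twoside,a4paper,12pt]{amsart}

\usepackage{amssymb,enumitem}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fin}{Fin}


\title{Pathological abelian groups: a reflexive example}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
  We show that for every integer $d\geq0$ there is a reflexive
  subgroup $A$ of the Baer-Specker group such that
  $A\cong A\oplus\Z^n$ precisely when $d$ divides $n$. The proof is in
  ZFC. This settles a problem of Eklof and Mekler on dual groups, for
  which the earlier counterexamples needed the continuum hypothesis or
  Martin's axiom.
\end{abstract}
\maketitle

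\section{History and introduction}

For any abelian group $A$, the natural numbers $n$ with
$A\cong A\oplus\Z^n$ are the multiples of a single integer $d\geq0$,
which we shall call the \emph{period} of $A$. In 1956 Cohn~\cite{cohn}
and Walker~\cite{walker} proved that $\Z$ can be cancelled from direct
sums, so $A\oplus\Z^m\cong A\oplus\Z^n$ if and only if $d$ divides
$m-n$.

Groups of period $0$ or $1$ are easy to find. Eklof and
Shelah~\cite{eklof_shelah} showed that all the other periods occur,
and in 2019 Rickard~\cite{rickard} gave a very short example: the
bounded sequences of elements of $\Z[\sqrt[d]{2}]$ form a subgroup of
the Baer-Specker group $\Z^\omega$ of period $d$, for each $d\geq2$.
His main theorem is the case $d=2$.

Write $A^*=\Hom(A,\Z)$. Groups of this form are called \emph{dual},
and $A$ is \emph{reflexive} if the natural map $A\to A^{**}$ is an
isomorphism. Rickard's groups are not reflexive, since their duals are
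free of countable rank. In fact the familiar dual groups of infinite
rank, such as those built from $\Z$ by iterating countable sums and
products, all have period $1$. In 1990 Eklof and
Mekler~\cite[p.~455, Problem~12]{eklof_mekler} asked whether every
dual group $A$ of infinite rank satisfies $A\cong A\oplus\Z$.

G\"obel and Shelah constructed reflexive counterexamples, first
assuming the diamond principle~\cite{gs_diamond}, then the continuum
hypothesis~\cite{gs_ch}, and then Martin's axiom~\cite{gs_ma}. The
last of these is a subgroup of $\Z^\omega$ whose endomorphisms are
scalars modulo endomorphisms of finite rank. Without reflexivity, such
subgroups had been found in ZFC by Corner and
G\"obel~\cite{corner_goebel}. G\"obel and Shelah left open whether a
reflexive counterexample exists in ZFC, and we know of no later
progress on this, even for dual groups.

Here we prove in ZFC that \emph{every} period is attained by a
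reflexive subgroup of $\Z^\omega$ of cardinality $2^{\aleph_0}$. The
case $d=2$ strengthens Rickard's theorem, and any $d\neq1$ answers the
question of Eklof and Mekler. We also realize every countable ring
with free additive group as the endomorphism ring of a reflexive
group, modulo the endomorphisms of finite rank. The cardinality
$2^{\aleph_0}$ cannot be lowered in ZFC. The price is explicitness:
unlike Rickard's groups, ours are built by transfinite recursion.

Following G\"obel and Shelah, we construct a group and its dual
together, and exclude unwanted homomorphisms by adjoining adic limits.
They deal with these homomorphisms one at a time, which is where their
extra axioms are needed. We adjoin limits along all the branches of a
tree at once, and twist them by the coherent injections used to
construct an Aronszajn tree. The two groups are kept out of each
other's way by disjoint stationary sets, a device that appears in work
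of Fleissner and Kunen~\cite{fleissner_kunen} on Baire spaces and of
Shelah~\cite{shelah} on large reflexive groups. Controlling the period
by the index of a shift is an idea familiar from the Banach spaces of
Gowers and Maurey~\cite{gowers_maurey}.

\section{The main theorem}
\label{sec:main}

We write $\cc=2^{\aleph_0}$, and call a homomorphism to $\Z$ a
\emph{functional}. ``Almost all'' means all but finitely many. We
shall prove the following.

\begin{thm}\label{thm:main}
  For every integer $d\geq0$ there is a reflexive subgroup $A$ of
  $\Z^\omega$, of cardinality $\cc$, such that
  $A\oplus\Z^m\cong A\oplus\Z^n$ if and only if $d$ divides $m-n$.
\end{thm}

We shall build two groups $G$ and $H$, each dual to the other, and $A$
will be the annihilator in $G$ of a subgroup of $H$. Both $G$ and $H$
will be unions of groups of a simple kind, which we study first.

A torsion-free group $Y$ is \emph{slender} if every homomorphism
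$\Z^\omega\to Y$ factors through the projection onto finitely many
coordinates. Countable reduced torsion-free groups are slender, and so
are direct sums of slender groups~\cite[\S94]{fuchs}. It is immediate
that an extension of one slender group by another is slender.

Let $K$ be the Cantor space $(2^\omega)^\omega$. Suppose we are given
a subset $E\subseteq K$, a positive even integer $r(x)$ for each
$x\in E$, and a collection of \emph{ladders}. These are sequences
$\eta=(\eta_0,\eta_1,\dots)$ of distinct points of $E$ that converge
in $K$, no two to the same limit. In particular, two ladders share
only finitely many points. In the $2$-adic completion of the free
abelian group on $E$, let
$$z_{\eta,k}=\sum_{j\geq k}r(\eta_{k+1})\cdots r(\eta_j)\,\eta_j,
\quad\text{so that}\quad
z_{\eta,k}=\eta_k+r(\eta_{k+1})z_{\eta,k+1}.$$
We call the group $M$ generated by $E$ and all the $z_{\eta,k}$ a
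\emph{ladder group}.

A function $u:E\to\Z$ extends continuously to a homomorphism from the
completion to the $2$-adic integers. Say that $u$ is \emph{good} on
$\eta$ if $u(z_{\eta,k})\in\Z$ for all large $k$, and hence for all
$k$. This depends only on the values of $u$ on a tail of $\eta$, and
holds if those values are zero. Functionals on $M$ are $2$-adically
continuous, so they may be identified with the functions that are good
on every ladder. In particular the indicator functions $1_x$, for
$x\in E$, are functionals, and they separate the elements of $M$.

A \emph{Borel multiple} of $u\in M^*$ is a functional of the form
$fu$, where $f:K\to\Z$ is a Borel function. A subgroup of $M^*$ is
\emph{full} if it contains all functionals with countable support and
all Borel multiples of its own elements. There are at most $\cc$
functionals with countable support, and each $u$ has at most $\cc$
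Borel multiples.

\begin{lemma}\label{lem:ladder}
  Let $M$ be a ladder group, $T$ a full subgroup of $M^*$, and
  $E_0\subseteq E$ a set containing only finitely many points of each
  ladder. Let $T_0$ consist of the elements of $T$ that vanish on
  $E_0$. Then every homomorphism $\sigma$ from $T_0$ to a slender
  group $Y$ has the form
  \begin{equation}\label{eq:evaluation}
    u\mapsto u(m_1)y_1+\dots+u(m_l)y_l
    \qquad(m_i\in M,\ y_i\in Y).
  \end{equation}
\end{lemma}

\begin{proof}
  (The last step is \L o\'s's argument; cf.~\cite{rickard}.) The set
  $E\setminus E_0$, with a tail of each ladder, defines a ladder group
  contained in $M$, and $T_0$ is a full subgroup of its dual. So we
  may assume that $E_0$ is empty.

  Call $J\subseteq E$ \emph{small} if it is a union of finitely many
  points and ladders. Let $M_J$ be the group generated by $J$ and the
  $z_{\eta,j}$ for the ladders $\eta$ in $J$. Choose $k$ so that the
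  tails $(\eta_j)_{j\geq k}$ of these ladders are disjoint. Then the
  $z_{\eta,j}$ with $j\geq k$, together with the points of $J$ outside
  these tails, form a basis of $M_J$. The functionals on $M$ supported
  in $J$ form a copy of $M_J^*$ inside $T$. This is a product of
  countably many copies of $\Z$, so on it $\sigma$ has the
  form~\eqref{eq:evaluation} with $m_i\in M_J$.

  We claim that $D=\{x\in E\mid\sigma(1_x)\neq0\}$ lies in a small
  set. If not, then by compactness there is $\kappa\in K$ such that
  $D\cap U$ lies in no small set, for any neighbourhood $U$ of
  $\kappa$. Choose distinct points $x_n\in D$ converging to $\kappa$
  and avoiding the ladder with limit $\kappa$, if there is one. Each
  ladder contains only finitely many $x_n$, so every function
  supported on $\{x_0,x_1,\dots\}$ belongs to $T$. This contradicts
  the slenderness of $Y$.

  Take a small set $J\supseteq D$, and subtract from $\sigma$ the
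  map~\eqref{eq:evaluation} just found for $J$. We may then assume
  that $\sigma(1_x)=0$ for all $x$, and must show that $\sigma=0$. For
  any small set $J'$, write $\sigma$ on $M_{J'}^*$ in the
  form~\eqref{eq:evaluation} with the $y_i$ linearly independent. Then
  $1_x(m_i)=0$ for all $x$, so $m_i=0$. Thus $\sigma$ vanishes on all
  functionals supported in small sets.

  Suppose $\sigma(u)\neq0$. If $U\subseteq K$ is clopen, then each
  ladder is eventually inside or eventually outside $U$, so
  $1_Uu\in T$. By repeated subdivision we find clopen sets
  $U_0\supseteq U_1\supseteq\dots$, forming a neighbourhood base at a
  point $\kappa$, with $\sigma(1_{U_n}u)\neq0$. Let $J$ consist of
  $\kappa$, if it is in $E$, and the points of the ladder with limit
  $\kappa$, if there is one. Then $1_{U_n\cap J}u$ is a functional
  supported in a small set, so $u_n=1_{U_n\setminus J}u$ belongs to
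  $T$ and $\sigma(u_n)\neq0$.

  For any integers $c_n$, the sum $\sum_nc_nu_n$ is finite at each
  point of $E$. It vanishes on $J$, and it agrees with a finite subsum
  on a tail of each ladder whose limit is not $\kappa$. So it is a
  functional, and a Borel multiple of $u$. Applying $\sigma$ to these
  sums gives a homomorphism $\Z^\omega\to Y$ that contradicts
  slenderness.
\end{proof}

We now turn to the construction of $G$ and $H$. Let $\Lambda$ be a
nonzero countable ring whose additive group is free, with basis
$(\lambda_i)$ and coordinate functionals $(\epsilon_i)$. For
Theorem~\ref{thm:main} we shall take $\Lambda=\Z[t,t^{-1}]$. Fix the
following data, all of which exist in ZFC.
\begin{itemize}
\item Disjoint stationary sets $S,S'$ of limit ordinals in $\omega_1$.
\item Injections $e_\gamma:\gamma\to\omega$, for $\gamma<\omega_1$,
  such that $e_\beta(\xi)=e_\gamma(\xi)$ for almost all $\xi<\beta$
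  whenever $\beta<\gamma$. See the proof
  of~\cite[Theorem~II.5.9]{kunen}.
\item An injection $P$ from the set of finite sequences of finite
  binary strings to the set of odd primes.
\item For each $x\in2^\omega$, a sequence $(\epsilon_{x,j})_{j<\omega}$
  whose terms are coordinate functionals or zero, and in which each
  $\epsilon_i$ occurs infinitely often. We require that if $x\neq y$,
  then $\epsilon_{x,j}$ and $\epsilon_{y,j}$ are both nonzero for only
  finitely many $j$. To obtain these, take $\cc$ almost disjoint
  infinite subsets of $\omega$ and split each into infinite pieces.
\end{itemize}

We shall define a free left $\Lambda$-module $F$ on a set of
\emph{left generators}, a free right $\Lambda$-module $F'$ on a set of
\emph{right generators}, and a biadditive pairing $F\times F'\to\Z$
with $\langle\lambda f,f'\rangle=\langle f,f'\lambda\rangle$. The
pairing extends continuously to the $2$-adic completions, with
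$2$-adic values. We describe the left side, which produces $G$. The
right side is its mirror image, with $F'$, $S'$ and $H$ in place of
$F$, $S$ and $G$.

The generators will be distinct nonzero elements of $2^\omega$. Each
generator $x$ has a \emph{level} $\ell(x)<\omega_1$ and a
\emph{weight} $w(x)<\omega$. We reserve $\cc$ elements of $2^\omega$
for each level on each side. Let $F_\gamma$ be the submodule spanned
by the generators of level less than $\gamma$, let $F(n)$ be spanned
by those of weight at most $n$, and put
$F_{\gamma,n}=F_\gamma\cap F(n)$.

A generator is either a \emph{root}, or a \emph{child} of a unique
generator of smaller level and the same weight. Its \emph{depth} is
its number of ancestors. A child $x$ carries an odd prime $p(x)$ and a
\emph{tag} $b(x)\in F_{\ell(x),w(x)}$, and we put $r(x)=2p(x)$. For a
root we put $b(x)=0$ and $r(x)=2$. If $\ell(x)<\gamma<\omega_1$, let
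$$x^\gamma=x+e_\gamma(\ell(x))\,b(x).$$

A \emph{branch} is a sequence $\eta$ of generators, starting with a
root and with each $\eta_{k+1}$ a child of $\eta_k$, such that
$\delta(\eta)=\sup_k\ell(\eta_k)$ belongs to $S$. For a branch $\eta$,
define elements of the $2$-adic completion of $F$ by
$$z_{\eta,k}=\sum_{j\geq k}r(\eta_{k+1})\cdots r(\eta_j)\,
\eta_j^{\delta(\eta)}.$$
Let $G_{\gamma,n}$ be the $\Lambda$-module generated by $F_{\gamma,n}$
and the $z_{\eta,k}$ for branches of weight at most $n$ with
$\delta(\eta)\leq\gamma$. Put $G_\gamma=\bigcup_nG_{\gamma,n}$ and
$G=\bigcup_{\gamma<\omega_1}G_\gamma$. Note that $G_\gamma$ depends
only on the generators of level less than $\gamma$.

The generators of level $0$ are roots $a_0,a_1,\dots$ on the left and
$a'_0,a'_1,\dots$ on the right, where $a_j$ and $a'_j$ have weight
$j$. The next lemma holds however the remaining generators are chosen.

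\begin{lemma}\label{lem:extend}
  Let $1\leq\alpha\leq\gamma<\omega_1$ and $n<\omega$.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $G_{\alpha,n}$ is a ladder group on the elements
    $\lambda_ix^\gamma$ with $\ell(x)<\alpha$ and $w(x)\leq n$. Its
    ladders are the sequences $(\lambda_i\eta_k^\gamma)_k$, for
    branches of weight at most $n$ with $\delta(\eta)\leq\alpha$. The
    same holds for $G_\alpha$, without the restriction on weights.
  \item For any $y\in2^\omega$, every functional $u$ on $G_{\alpha,n}$
    extends to a functional $v$ on $G_\gamma$ with
    $v(\lambda a_j)=\epsilon_{y,j}(\lambda)$ for all $j>n$ and
    $\lambda\in\Lambda$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Since $b(x)\in F_{\ell(x),w(x)}$, induction on levels shows that
  the given elements form a $\Z$-basis of $F_{\alpha,n}$. The levels
  along a branch are distinct, so
  $\eta_k^{\delta(\eta)}=\eta_k^\gamma$ for almost all $k$. Discarding
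  finitely many $z_{\eta,k}$ from each branch does not change the
  group generated, so $G_{\alpha,n}$ has the required generators, with
  $r(\lambda_ix^\gamma)=r(x)$.

  To place the basis in $K$, choose distinct $\kappa_i\in2^\omega$ and
  identify $\lambda_ix^\gamma$ with
  $(\kappa_i,x_0,\dots,x_k,0,0,\dots)$, where $x_0,\dots,x_k=x$ is the
  path from a root to $x$. The ladders then converge to the distinct
  points $(\kappa_i,\eta_0,\eta_1,\dots)$.

  (b) Use the basis $(\lambda_ix^\gamma)$ for $G_\gamma$. Let $v$
  agree with $u$ on the basis elements in $G_{\alpha,n}$, take the
  prescribed values on the $\lambda_ia_j$ with $j>n$, and vanish on
  the rest. It is good on the ladders of $G_{\alpha,n}$ because $u$
  is, and it vanishes on a tail of every other ladder.
\end{proof}

When we speak of countable supports, Borel multiples or full subgroups
in $G_{\alpha,n}^*$ or $H_{\alpha,n}^*$, we use the ladder structure
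given by $\gamma=\alpha$.

Start the pairing by setting
$$\langle\lambda a_i,a'_j\mu\rangle=
\begin{cases}
  \epsilon_{a_i,j}(\mu\lambda)&\text{if }i\leq j,\\
  \epsilon_{a'_j,i}(\mu\lambda)&\text{if }i>j.
\end{cases}$$
Now let $1\leq\gamma<\omega_1$. Suppose that the generators of level
less than $\gamma$ and their pairing have been defined, and that the
pairing is integer valued on $G_\gamma\times H_\gamma$. We introduce
left generators of level $\gamma$ of two kinds. Each comes with a
functional $u$ on one of the groups $H_{\alpha,n}$,
$1\leq\alpha\leq\gamma$.
\begin{enumerate}[label=(\roman*)]
\item For each $1\leq\alpha\leq\gamma$ and $n<\omega$, introduce a
  root of weight $0$ for each $u\in H_{\alpha,n}^*$ that either has
  countable support, or is a Borel multiple of the restriction of
  $\langle f,-\rangle$ for some $f\in F_\gamma$.
\item Let $s$ be a left generator of level less than $\gamma$, and let
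  $s_0,\dots,s_{k-1}=s$ be the path from a root to $s$. For each
  $b\in F_{\gamma,w(s)}$ orthogonal to $H_{\ell(s),k}$, and each
  integer $j\geq k$, introduce a child $x$ of $s$ with
  $$b(x)=b,\qquad p(x)=P(s_0|j,\dots,s_{k-1}|j).$$
  Here $|j$ denotes the first $j$ digits. The functional $u$ attached
  to $x$ is the zero functional on $H_{\gamma,k}$.
\end{enumerate}
There are at most $\cc$ new generators. For each of them, say $x$, use
the mirror image of Lemma~\ref{lem:extend}(b), with $y=x$, to extend
$u$ to a functional $v$ on $H_\gamma$. Set
$$\langle\lambda x,h\rangle=v(h\lambda)\qquad(h\in H_\gamma).$$
Introduce the right generators of level $\gamma$ in the same way, and
make the new left and right free modules orthogonal to each other. No
branch has $\delta(\eta)=\gamma+1$, so the pairing is integer valued
on $G_{\gamma+1}\times H_{\gamma+1}$.

By (ii), if $x$ is a child of $s$ and has depth $k$, then $x$ and
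$b(x)$ are both orthogonal to $H_{\ell(s),k}$. So, for any branch
$\eta$,
\begin{equation}\label{eq:orthogonal}
  \eta_j^{\delta(\eta)}\text{ and }z_{\eta,j}
  \text{ are orthogonal to }H_{\ell(\eta_{k-1}),k}
  \text{ whenever }1\leq k\leq j.
\end{equation}
This lets the recursion pass through a limit ordinal $\gamma$. There
is nothing to check unless $\gamma\in S\cup S'$, so by symmetry
suppose $\gamma\in S$. Then $\gamma\notin S'$, so each $h\in H_\gamma$
lies in some $H_{\beta,n}$ with $\beta<\gamma$. If
$\delta(\eta)=\gamma$, then $\Lambda z_{\eta,k}$ is orthogonal to $h$
for all large $k$. These modules and the earlier groups $G_{\beta'}$
generate $G_\gamma$, so $\langle G_\gamma,h\rangle\subseteq\Z$.

This completes the construction of $G$, $H$ and a pairing
$G\times H\to\Z$. All that we prove about $G$ will hold also for $H$.

\begin{lemma}\label{lem:basic}
  \leavevmode
  \begin{enumerate}[label=\textup{(\alph*)}]
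  \item The map $g\mapsto(\langle g,a'_j\rangle)_j$ embeds $G$ in
    $\Z^\omega$.
  \item For $\alpha\geq1$, the restrictions to $H_{\alpha,n}$ of the
    functionals $\langle f,-\rangle$, for $f\in F$, form a full
    subgroup $T_{\alpha,n}$ of $H_{\alpha,n}^*$. Each element of
    $T_{\alpha,n}$ is given by infinitely many roots of weight $0$.
  \item The primes $p(\eta_k)$ along a branch are distinct, and two
    branches have only finitely many of their primes in common.
  \item $G/F=\bigoplus_\eta\Lambda\otimes Q_\eta$, summed over all
    branches, where $Q_\eta\leq\Q$ is generated by the numbers
    $1/\bigl(r(\eta_1)\cdots r(\eta_k)\bigr)$ and $z_{\eta,0}$ maps to
    $1\otimes1$. The group $G$ is slender, and $|G/F|=\cc$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Every left generator $x$ satisfies
  $\langle\lambda x,a'_j\rangle=\epsilon_{x,j}(\lambda)$ for all
  $\lambda$, once $j$ is large enough. So if $f\in F$, then
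  $\langle f,a'_j\rangle$ is the coefficient of $\lambda_ix$ in $f$
  for almost all $j$ such that $\epsilon_{x,j}=\epsilon_i$. A nonzero
  $g\in G$ has a $2$-adic coefficient, say at $\lambda_ix$, that is
  nonzero modulo some $2^l$. Approximating $g$ modulo $2^l$ by an
  element of $F$ shows that $\langle g,a'_j\rangle\neq0$ for some $j$.

  (b) This is ensured by (i), at the levels $\gamma\geq\alpha$ with
  $f\in F_\gamma$. Note that every functional is a Borel multiple of
  itself.

  (c) The prime $p(\eta_k)$ determines $k$ and at least the first $k$
  digits of each of $\eta_0,\dots,\eta_{k-1}$.

  (d) We have $z_{\eta,k}\equiv r(\eta_{k+1})z_{\eta,k+1}$ modulo $F$.
  It remains to see that a finite sum $\sum_\eta\mu_\eta z_{\eta,k}$,
  with $\mu_\eta\in\Lambda$, lies in $F$ only if all $\mu_\eta$ are
  zero. Take $\gamma\geq\delta(\eta)$ for each $\eta$ involved. In the
  $\Lambda$-basis $(x^\gamma)$, the coefficient of $\eta_j^\gamma$ in
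  this sum is a nonzero integer times $\mu_\eta$ for almost all $j$,
  which proves the claim. Each $Q_\eta$ is reduced, by (c), so $F$ and
  $G/F$ are slender, and hence so is $G$. Finally, there are $\cc$
  branches.
\end{proof}

Call a subgroup $X\leq H$ \emph{admissible} if it is generated by some
of the elements $x\lambda_i$, where $x$ is a right root of level at
most $1$, and if $X\leq H_{2,n_0}$ for some $n_0$. Fix such an $X$ and
$n_0$, and let
$$A=X^\perp=\{g\in G\mid\langle g,X\rangle=0\}.$$
We shall determine all homomorphisms $A\to G$.

Call a pair $(\alpha,n)$ \emph{large} if $2\leq\alpha<\omega_1$ and
$n\geq n_0$. In that case $H_{\alpha,n}^\perp$ is a
$\Lambda$-submodule of $G$ contained in $A$. By
Lemma~\ref{lem:basic}(b) it contains infinitely many generators of
weight $0$, so multiplication by a nonzero $\lambda\in\Lambda$ has
infinite rank on $A$. By~\eqref{eq:orthogonal}, we have
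$\Lambda z_{\eta,k}\leq A$ for each branch $\eta$ and almost all $k$.
Hence $A+F=G$, and in particular $|A|=\cc$.

The next lemma is the reason for twisting by the injections
$e_\gamma$.

\begin{lemma}\label{lem:children}
  Let $s$ be a left generator of weight $m$ and depth $k-1$, with
  $(\ell(s),k)$ large. Let $\tau:A\to G$ be a homomorphism that does
  not vanish on $F(m)\cap H_{\ell(s),k}^\perp$. Then $s$ has children
  $x$ and $y$ such that, for every countable ordinal $\delta$ greater
  than their levels, $\tau(x^\delta)\neq0$ or $\tau(y^\delta)\neq0$.
\end{lemma}

\begin{proof}
  Choose $b\in F(m)\cap H_{\ell(s),k}^\perp$ and $h\in H$ with
  $\langle\tau(b),h\rangle\neq0$. At every sufficiently high level,
  $s$ has a child with tag $b$, and these children lie in $A$. There
  are uncountably many levels, so two of these children $x,y$ have
  different levels and satisfy
  $\langle\tau(x),h\rangle=\langle\tau(y),h\rangle$. Since $e_\delta$
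  is injective,
  $$\langle\tau(x^\delta)-\tau(y^\delta),h\rangle
  =\bigl(e_\delta(\ell(x))-e_\delta(\ell(y))\bigr)
  \langle\tau(b),h\rangle\neq0.\eqno\qedhere$$
\end{proof}

\begin{lemma}\label{lem:scalar}
  Let $\sigma:A\to G$ be a homomorphism and $m<\omega$. There are
  $\lambda\in\Lambda$ and a large pair $(\alpha,n)$ such that $\sigma$
  is multiplication by $\lambda$ on $F(m)\cap H_{\alpha,n}^\perp$.
\end{lemma}

\begin{proof}
  Suppose not. Then no map $q\sigma-\lambda$, with $q$ a positive
  integer and $\lambda\in\Lambda$, vanishes on
  $F(m)\cap H_{\alpha,n}^\perp$ for a large pair $(\alpha,n)$. For if
  one did, a generator $x$ in this group would satisfy
  $\lambda x\in F\cap qG=qF$. So $\lambda\in q\Lambda$, and we could
  divide by $q$.

  Since $S$ is stationary, there is a countable elementary submodel
  $N$ of a sufficiently large fragment of the universe, containing
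  $\sigma$, $X$ and the whole construction, with
  $\delta=N\cap\omega_1\in S$. Then $\Lambda\subseteq N$, and
  $G'=G\cap N$ is a countable submodule of $G$. We shall choose a
  branch $\eta$ with $\delta(\eta)=\delta$, all of whose terms are in
  $N$.

  Put $k=n_0+3$. Let $\eta_0=a_m$, and for $1\leq j\leq k$ let
  $\eta_j\in N$ be a child of $\eta_{j-1}$ of level $j$. Whatever the
  later terms, $\eta_j^\delta$ and $z_{\eta,j}$ will lie in $A$ for
  $j\geq k$, by~\eqref{eq:orthogonal}. Write $z=z_{\eta,k}$ and, for
  $l\geq k$,
  $$y_l=\sum_{j=k}^lr(\eta_{k+1})\cdots r(\eta_j)\,\eta_j^\delta.$$
  The element $y_l$ depends only on $\eta_0,\dots,\eta_l$. It lies in
  $A\cap N$, because the coefficients $e_\delta(\ell(\eta_j))$ are
  integers. Also
  \begin{equation}\label{eq:divisible}
    z-y_l\in p(\eta_{l+1})A.
  \end{equation}

  We choose the remaining terms so as to meet countably many
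  requirements in turn. First, for each $\xi<\delta$ some term must
  have level greater than $\xi$. This can always be arranged by taking
  a child with tag $0$. Second, for each map $\tau=q\sigma-\lambda$
  and each $g\in G'$, we require $\tau(z)\neq g$.

  To meet a requirement of the second kind, suppose that
  $\eta_0,\dots,\eta_l$ have been chosen. If $\tau(y_l)=g$, apply
  Lemma~\ref{lem:children} to $\eta_l$ and $\tau$. By elementarity the
  two children can be found in $N$, so their levels are less than
  $\delta$. Taking a suitable one as $\eta_{l+1}$ makes
  $\tau(y_{l+1})\neq g$. We may therefore assume that
  $\tau(y_l)\neq g$. As $G$ embeds in $\Z^\omega$, only finitely many
  primes divide $g-\tau(y_l)$ in $G$. The children of $\eta_l$ in $N$
  carry infinitely many primes, so we can choose $\eta_{l+1}$ with
  $p(\eta_{l+1})$ not one of them. Then~\eqref{eq:divisible}
  guarantees that $\tau(z)\neq g$.

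  We now have a branch $\eta$ such that
  $q\sigma(z)-\lambda z\notin G'$ for all $q$ and $\lambda$.
  By~\eqref{eq:divisible}, the images of $z$ and $\sigma(z)$ in $G/G'$
  are divisible by $p(\eta_l)$ for every $l>k$. By elementarity,
  $F\cap N$ is spanned by the generators in $N$, and
  $$G/(F+G')=\bigoplus_{\zeta\notin N}\Lambda\otimes Q_\zeta.$$
  Here $\eta\notin N$, since $\delta\notin N$. If $\zeta\neq\eta$,
  then by Lemma~\ref{lem:basic}(c) no nonzero element of
  $\Lambda\otimes Q_\zeta$ is divisible by all these primes. So the
  image of $\sigma(z)$ lies in $\Lambda\otimes Q_\eta$, and there are
  $q$ and $\lambda$ with $q\sigma(z)-\lambda z\in F+G'$.

  But $(F+G')/G'\cong F/(F\cap N)$ is a free abelian group, and it is
  pure in $G/G'$, because the displayed quotient is torsion-free. The
  image of $q\sigma(z)-\lambda z$ in this free group is therefore
  divisible by infinitely many primes, and so is zero. This
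  contradicts the choice of $\eta$.
\end{proof}

\begin{prop}\label{prop:hom}
  Every homomorphism $\sigma:A\to G$ has the form
  $$g\mapsto\lambda g+\langle g,h_1\rangle g_1+\dots
  +\langle g,h_l\rangle g_l,$$
  with $h_i\in H$, $g_i\in G$ and a unique $\lambda\in\Lambda$.
\end{prop}

\begin{proof}
  Uniqueness holds because a nonzero $\lambda$ has infinite rank on
  $A$. By Lemma~\ref{lem:scalar} with $m=0$, after subtracting some
  $\lambda$ we may assume that $\sigma$ vanishes on
  $F(0)\cap H_{\alpha,n}^\perp$ for a large pair $(\alpha,n)$. By
  Lemma~\ref{lem:basic}(b), the restriction of $\sigma$ to
  $F(0)\cap A$ then factors through
  $$T_0=\{u\in T_{\alpha,n}\mid u(X)=0\}.$$
  The group $X$ is spanned by basis elements of the ladder group
  $H_{\alpha,n}$, at most one from each ladder, and $G$ is slender. So
  Lemma~\ref{lem:ladder} applies. After subtracting a map
  $g\mapsto\sum_i\langle g,h_i\rangle g_i$, we may assume that
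  $\sigma$ vanishes on $F(0)\cap A$. We claim that now $\sigma=0$.

  Let $f\in F(m)\cap A$. By Lemma~\ref{lem:scalar}, $\sigma$ is a
  scalar on $F(m)\cap H_{\beta,k}^\perp$ for some large pair
  $(\beta,k)$. This group contains a generator of weight $0$, so the
  scalar is zero. By Lemma~\ref{lem:basic}(b) there is a generator $x$
  of weight $0$ with $f-x\in H_{\beta,k}^\perp$. Then
  $x\in F(0)\cap A$, and so $\sigma(f)=\sigma(f-x)+\sigma(x)=0$.

  Thus $\sigma$ factors through $A/(F\cap A)\cong G/F$. This group is
  $2$-divisible, whereas $G$ embeds in $\Z^\omega$. So $\sigma=0$.
\end{proof}

\begin{prop}\label{prop:reflexive}
  The pairing identifies $H$ with $G^*$ and $G$ with $H^*$. The group
  $A$ is reflexive.
\end{prop}

\begin{proof}
  The proof of Lemma~\ref{lem:basic}(a) gives $g_0\in G$ and
  $h_0\in H$ with $\langle g_0,h_0\rangle=1$. For $\varphi\in A^*$,
  apply Proposition~\ref{prop:hom} to $g\mapsto\varphi(g)g_0$. This
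  map has finite rank, so $\lambda=0$. Pairing with $h_0$ shows that
  $\varphi=\langle-,h\rangle$ for some $h\in H$. So $H\to A^*$ is
  surjective.

  Taking $X=0$, and using Lemma~\ref{lem:basic}(a) and symmetry, we
  get $G^*=H$ and $H^*=G$. For general $X$, an element of $A^{**}$
  gives a functional on $H$ that vanishes on $X$. This is
  $\langle g,-\rangle$ for some $g\in X^\perp=A$. As $H\to A^*$ is
  surjective, the given element is evaluation at $g$. Finally,
  $A\to A^{**}$ is injective since $A$ embeds in $\Z^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $\Lambda=\Z[t,t^{-1}]$, with the powers of $t$ as basis. Let
  $X$ be the admissible subgroup generated by the elements $a'_jt^i$
  with $0\leq j<d$ and $i\geq0$. We have seen that $A=X^\perp$ is
  reflexive, embeds in $\Z^\omega$ and has cardinality $\cc$. We show
  that its period is $d$.

  Multiplication by $t$ is an automorphism of $G$, and
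  $tA=(Xt^{-1})^\perp$. So $tA$ is the kernel of the map
  $$A\to\Z^d,\qquad
  g\mapsto\bigl(\langle g,a'_jt^{-1}\rangle\bigr)_{0\leq j<d}.$$
  This map is surjective, since $T_{2,n_0}$ contains the indicator
  function of each basis element $a'_jt^{-1}$. Hence
  $A\cong tA\oplus\Z^d\cong A\oplus\Z^d$.

  Conversely, suppose $A\cong A\oplus\Z^n$. Then there are
  endomorphisms $\sigma,\sigma'$ of $A$ with $\sigma'\sigma=1$ and
  $A/\sigma(A)\cong\Z^n$. By Proposition~\ref{prop:hom} they extend to
  endomorphisms of $G$ that differ by maps of finite rank from scalars
  $\lambda,\lambda'$. Then $\lambda'\lambda-1$ has finite rank on $A$,
  so $\lambda'\lambda=1$. The units of $\Lambda$ are the elements
  $\pm t^k$, so one of $\sigma,\sigma'$ differs from $\pm t^k$ by a
  map of finite rank, for some $k\geq0$.

  Consider the index $\dim\ker-\dim\operatorname{coker}$ of these maps
  on the vector space $A\otimes\Q$. It is $-n$ for $\sigma$, $n$ for
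  $\sigma'$, and $-kd$ for $\pm t^k$. The index is unchanged by adding
  a map of finite rank, so $d$ divides $n$.

  Thus $A$ has period $d$, and the theorem follows by cancelling
  copies of $\Z$~\cite{cohn,walker}.
\end{proof}

\section{Corollaries}
\label{sec:corollaries}

Write $\Fin(G)$ for the ideal of $\End(G)$ consisting of the
endomorphisms of finite rank. Taking $X=0$ in
Propositions~\ref{prop:hom} and~\ref{prop:reflexive} gives the
following. G\"obel and Shelah obtained such reflexive realizations
assuming the continuum hypothesis~\cite{gs_ch} and, for $\Lambda=\Z$,
assuming Martin's axiom~\cite{gs_ma}.

\begin{thm}\label{thm:ring}
  Let $\Lambda$ be a nonzero countable ring with free additive group.
  There is a reflexive group $G$ of cardinality $\cc$ with
  $\End(G)=\Lambda\oplus\Fin(G)$, such that both $G$ and $G^*$ are
  slender and embed in $\Z^\omega$.
\end{thm}

It follows that any pattern of isomorphisms between finite direct sums
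of countably many subgroups of $\Z^\omega$ can be reproduced by
reflexive groups.

\begin{thm}\label{thm:transfer}
  Let $B_0,B_1,\dots$ be subgroups of $\Z^\omega$. There are reflexive
  subgroups $C_0,C_1,\dots$ of $\Z^\omega$ such that two finite direct
  sums of the $C_i$, with repetitions allowed, are isomorphic if and
  only if the corresponding sums of the $B_i$ are.
\end{thm}

\begin{proof}
  We may assume that $B=\bigoplus_iB_i$ is nonzero. Let
  $\pi_i\in\End(B)$ be the projections. An isomorphism between two
  finite sums of the $B_i$, together with its inverse, amounts to a
  pair of matrices over $\End(B)$ satisfying certain equations
  involving the $\pi_i$. Choose such a pair for each of the countably
  many pairs of sums that are isomorphic. Let $\Lambda$ be the unital
  subring generated by their entries and the $\pi_i$. It is countable
  and embeds additively in a product of copies of $\Z$, so its
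  additive group is free~\cite{specker}.

  Take $G$ as in Theorem~\ref{thm:ring}, and let $C_i=\pi_iG$. These
  are direct summands of $G$, and so are reflexive. The ring
  homomorphisms
  $$\Lambda\to\End(G)\quad\text{and}\quad
  \End(G)\to\End(G)/\Fin(G)=\Lambda\to\End(B)$$
  preserve the $\pi_i$, and so transfer the isomorphisms in both
  directions.
\end{proof}

For example, Rickard~\cite{rickard} gives a subgroup of $\Z^\omega$
that is isomorphic to its cube but not to its square, a phenomenon
first discovered by Corner~\cite{corner}. So there is a reflexive
subgroup $C$ of $\Z^\omega$ with $C\cong C^3$ and $C\not\cong C^2$.
The groups $C$ and $C^2$ show that Kaplansky's first two test problems
have negative answers for reflexive subgroups of $\Z^\omega$.

\section{Variants}
\label{sec:variants}

There are as many examples as there could be.

\begin{prop}
  For each $d\geq0$ there are $2^\cc$ pairwise non-isomorphic groups
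  as in Theorem~\ref{thm:main}.
\end{prop}

\begin{proof}
  For $\Lambda=\Z[t,t^{-1}]$ the group $G_{1,0}$ is free of countably
  infinite rank, so there are $\cc$ right roots of level $1$. In the
  proof of Theorem~\ref{thm:main}, add to $X$ the submodule spanned by
  any set of these roots. The result is admissible, and the added
  submodule is invariant under $t$ and $t^{-1}$, so the proof is
  unchanged. Different sets give different subgroups $A\leq G$, since
  $T_{2,n_0}$ contains the indicator function of each of these roots.
  By Proposition~\ref{prop:hom} there are at most $\cc$ homomorphisms
  $A\to G$, so each isomorphism class contains at most $\cc$ of these
  $2^\cc$ subgroups.
\end{proof}

For $d\neq1$, on the other hand, one cannot prove in ZFC that there is
an example of infinite rank and cardinality less than $\cc$. This
follows from a known argument (cf.~Eda~\cite{eda} and
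Blass~\cite{blass}), which we include for completeness.

\begin{prop}
  Assume Martin's axiom. If $|A|<\cc$ and $A^*$ has infinite rank,
  then $A\cong A\oplus\Z$.
\end{prop}

\begin{proof}
  Fix a countable subgroup $C\leq A^*$ of infinite rank. Consider
  pairs $(s,D)$, where $s$ is a finite sequence of nonzero elements of
  $C$ and $D$ is a finite subset of $A$. An extension of $(s,D)$ may
  enlarge $D$, and may append to $s$ functionals that vanish on $D$.
  This partial order is $\sigma$-centred, and $s$ can always be
  lengthened, since $C$ has infinite rank. Martin's axiom therefore
  gives nonzero functionals $u_0,u_1,\dots$ such that each element of
  $A$ is killed by almost all of them. They define a homomorphism
  $A\to\bigoplus_\omega\Z$ whose image is free of infinite rank. So
  $A$ has a free direct summand of infinite rank.
\end{proof}

\end{document}
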